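# Factor 2 Approximation for Covering Problems over Supports of Totally Unimodular Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a $0/1$ matrix that can be made totally unimodular by negating some of its entries. Set Cover over such *TU-signable* matrices contains both Weighted Tree Augmentation and Multicut in Trees, and Zlatin conjectured that its natural linear program has integrality gap at most $2$. We prove the conjecture and give a deterministic polynomial time $2$-approximation algorithm. The result holds with arbitrary integer demands, multiplicity bounds, and penalties for unmet demand. The factor $2$ is best possible.

## 1 Introduction

We study covering integer programs whose constraint matrix is totally unimodular up to signs. A matrix is *totally unimodular* (TU) if each of its square submatrices has determinant $0$ or $\pm1$. A $0/1$ matrix is *TU-signable* if it is the entrywise absolute value of a TU matrix.

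> **TU-Signable Cover**
>
> **Input:** A TU-signable matrix $A\in\{0,1\}^{R\times C}$, costs $c\in\mathbb Q_{\ge0}^C$, demands $b\in\mathbb Z_{\ge0}^R$, and bounds $d\in(\mathbb Z_{\ge0}\cup\{\infty\})^C$.
>
> **Output:** An integer vector $X$ of minimum cost $c\cdot X$ with $AX\ge b$ and $0\le X\le d$.

The natural relaxation is

$$\min\{c\cdot x : Ax\ge b,\ 0\le x\le d\}.\tag{LP}$$

**Motivation for TU-Signable Cover.** Take a tree and a family of paths in it. Their incidence matrix is TU-signable and gives two classical problems. Covering the edges by paths is Weighted Tree Augmentation. Hitting the paths by edges is Multicut in Trees, which on a star is Vertex Cover. In general, the TU-signable matrices are the fundamental circuit matrices of regular matroids, and these two problems are the graphic and the cographic case.

**Known results.** Weighted Tree Augmentation has a $2$-approximation relative to (LP) [6, 11], and so does Multicut in Trees [7]. Zlatin [18, Conjecture 5.5.3] conjectured that the same bound holds for Set Cover over every TU-signable matrix. We use the formulation of Fiorini, Luqué, Pabst and Peis [5], who list the question as open in November 2026. We know of no earlier constant bound for the whole class. We prove the conjecture, which is the case $b=\mathbf 1$ of the following theorem.

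**Theorem 1.** *TU-Signable Cover has a deterministic polynomial time $2$-approximation algorithm relative to (LP).*

The factor cannot be improved. Vertex Cover on $K_n$ has integrality gap $2-2/n$. Moreover, approximating Vertex Cover within a constant below $2$ is hard under the Unique Games Conjecture [10], and NP-hard by a recent preprint [13].

Our proof also applies when demand may be left unmet at a price.

> **Prize-Collecting TU-Signable Cover**
>
> **Input:** An instance of TU-Signable Cover and penalties $\pi\in\mathbb Q_{\ge0}^R$.
>
> **Output:** An integer vector $0\le X\le d$ minimizing $c\cdot X+\pi\cdot(b-AX)_+$.

**Theorem 2.** *Prize-Collecting TU-Signable Cover has a deterministic polynomial time $2$-approximation algorithm. Relative to the natural relaxation, it loses a factor $2$ on the costs and nothing on the penalties.*

**Relation between the graphic and the cographic case.** The two classical cases lose their factor $2$ in different ways. In Tree Augmentation one splits each *column* at its top vertex and pays for both halves [11]. In Multicut one splits each *row* and keeps its heavier half [8, 12]. By Seymour's theorem [16], a regular matroid is assembled from pieces of both kinds and from copies of one further matroid. The difficulty is to keep the losses of the pieces from multiplying.

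We therefore prove a statement about random roundings, in which each column may be paid for twice while each row must keep its entire fractional value. We remove one piece, round the rest by induction, and extend the result to the piece. The extension must work for the correlations that the rest imposes. Two pieces may cover each other's rows, and in that case one additional row in the smaller instance supplies exactly the correlation that is needed.

**Related work.** For a piece whose columns are tree edges we use the randomly shifted bins of Blažej et al. [3, Lemma 1], which simplify a rounding of Agrawal et al. [1]. Our addition is the coupling of the shifts. Seymour's decomposition has been used algorithmically before, for example in [2, 4]. Decompositions in which one part is graphic or cographic are due to Truemper [17], and we prove the variant that we need.

**Preliminaries and Notations.** We write $\langle z\rangle=z-\lfloor z\rfloor$ and $z_+=\max\{z,0\}$, and apply these operations to vectors entrywise. We refer to Oxley [14] for matroids and to Schrijver [15] for TU matrices.

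A *uniform variable* is uniformly distributed on $[0,1)$. We ignore events of probability zero and enlarge the probability space when needed. In particular, events can be split in any proportion. Disjoint events can be *laid out* on disjoint intervals of the corresponding lengths, which means that some uniform variable maps each event onto its interval.

A random integer $K$ *dominates* a real number $z$ if $K\ge\lfloor z\rfloor$ and $\Pr[K>\lfloor z\rfloor]\ge\langle z\rangle$. Domination is preserved by increasing $K$, by decreasing $z$, and by adding the same integer to both. A random integer is *balanced* if it always equals the floor or the ceiling of its mean. A balanced variable dominates its mean. For a uniform variable $s$, the number of points of $s+\mathbb Z$ in a half-open interval of length $z$ is balanced with mean $z$.

A *rounding* of $x\ge0$ for $A$ is a random integer vector $X$ such that

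- **(R1)** $\lfloor x_j\rfloor\le X_j\le\lceil x_j\rceil$ and $\Pr[X_j>x_j]\le2\langle x_j\rangle$ for every column $j$, and
- **(R2)** $(AX)_i$ dominates $(Ax)_i$ for every row $i$.

## 2 Rounding in Forests

In this section we describe the pieces of the decomposition and show how to extend a rounding to one piece.

A path in a rooted forest is *vertical* if it joins a vertex to one of its descendants. It may consist of a single vertex. A *root path* is a vertical path starting at a root. A *link* is the union of two specified edge-disjoint vertical paths, called its *halves*. A *bundle* between two trees is a set of links whose halves are root paths, one in each of the two trees.

A *frame* is a rooted forest with a family of links, some distinguished bundles, and some distinguished root paths called *stems*. It has one of three types.

1. There are three trees, one bundle between each two of them, and no stems.
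2. There are three trees, one stem in each of them, and no bundles.
3. There are two trees, one bundle between them, and one stem, which lies in the second tree.

Bundles and stems may be empty.

A *frame matrix* $L$ is the edge–link incidence matrix of a frame or its transpose. If the columns of $L$ are the links, then its *column classes* are the bundles and its *row classes* are the edge sets of the stems. If the columns are the edges, the two roles are exchanged.

Fix a frame matrix $L$ and values $0\le x_j<1/2$ on its columns. A *request* consists of the following random integers on a common probability space.

- For each column class, of total value $\xi$, there is a variable $N\in\{\lfloor\xi\rfloor,\lceil\xi\rceil\}$ with $\Pr[N>\xi]\le2\langle\xi\rangle$.
- For each row class there are a real number $\eta\ge0$ and a variable $K$ that dominates $\eta$.
- In type 3 we require in addition that $K+N$ dominates $\eta+\xi$.

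The joint distribution is otherwise arbitrary. Later, $N$ will be what the rest of the instance needs from a class, and $K$ what it gives to a class.

An *answer* to the request is a random $0/1$ vector $X$, defined jointly with the request, with the following properties.

- **(A1)** $\Pr[X_j=1]\le2x_j$ for every column $j$.
- **(A2)** The sum of $X$ over each column class is at least the variable $N$ of that class.
- **(A3)** If row $i$ lies in a row class, then $K+(LX)_i$ dominates $\eta+(Lx)_i$. Otherwise $(LX)_i$ dominates $(Lx)_i$.

We first express a request by uniform variables.

**Lemma 1.** *For each column class there are uniform variables $s,s'$ with*

$$N\le\max\{\lceil\xi-s\rceil,\lceil\xi-s'\rceil\}.\tag{1}$$

*For each row class there is a uniform variable $s$ with*

$$K\ge\lfloor\eta+s\rfloor.\tag{2}$$

*In type 3, the same variable $s$ can be used in (1) and (2).*

*Proof.* Put $f=\langle\xi\rangle$, $u=1-\langle\eta\rangle$, $D=\{N>\xi\}$ and $U=\{K=\lfloor\eta\rfloor\}$. Then $\Pr[D]\le2f$ and $\Pr[U]\le u$. Inequality (1) says that $D\subseteq\{s<f\}\cup\{s'<f\}$, and (2) says that $U\subseteq\{s<u\}$. For (1), split $D$ into two events of probability at most $f$, and lay out each starting at $0$, one for $s$ and one for $s'$. For (2), lay out $U$ starting at $0$.

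Consider type 3. On $U\setminus D$ we have $K+N=\lfloor\eta\rfloor+\lfloor\xi\rfloor$. Since $K+N$ dominates $\eta+\xi$, it follows that

$$\Pr[U\setminus D]\le(u-f)_+.\tag{3}$$

Choose $D_1\subseteq D$ of probability $\min\{f,\Pr[D]\}$ such that $D_1\subseteq U$ or $D\cap U\subseteq D_1$. The event $D\setminus D_1$ has probability at most $f$, and we lay it out starting at $0$ to define $s'$. To define $s$, lay out the events

$$D_1\cap U,\qquad D_1\setminus U,\qquad U\setminus D_1$$

consecutively, starting at $0$. Then $D_1\subseteq\{s<f\}$, so (1) holds.

If $D_1\setminus U$ or $U\setminus D_1$ has probability zero, then $U$ occupies an initial interval and (2) holds. Otherwise $U\setminus D_1=U\setminus D$ has positive probability, which is at most $u-f$ by (3). The three events then have total probability at most $f+(u-f)=u$, so (2) holds again. ∎

### 2.1 Covering by Links

The next lemma rounds one tree while controlling the totals of two groups of root paths.

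**Lemma 2.** *Let vertical paths in a rooted tree be given nonnegative values. Let $\mathcal G_1,\mathcal G_2$ be disjoint groups of root paths among them, of total values $z_1,z_2$, and let $s$ be a uniform variable. Jointly with $s$, one can give the paths random integer multiplicities such that:*

1. *the multiplicity of each path is balanced, and its mean is the value of the path;*
2. *the total multiplicity of the paths through each edge is balanced;*
3. *the total multiplicities of $\mathcal G_1$ and $\mathcal G_2$ are $\lceil z_1-s\rceil$ and $\lfloor z_2+s\rfloor$.*

*Proof.* Orient the tree away from its root $r$. Add vertices $r_0,r_1,r_2$ and arcs $r_1r_0$, $r_2r_0$, $r_0r$. Extend each path of $\mathcal G_k$ backwards to start at $r_k$.

The incidence matrix of directed paths in an oriented tree is a network matrix, and so is TU. Bound each multiplicity and each arc load by the floor and the ceiling of its fractional value. By the Hoffman–Kruskal theorem [15, Chapter 19], these bounds define an integral polytope. Hence the vector of values is a convex combination of its integer points. This distribution satisfies the first two claims.

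Let $Z_1,Z_2$ be the group totals. By the constraints on the new arcs, $Z_1$, $Z_2$ and $Z_1+Z_2$ are balanced. These conditions and the means determine the law of $(Z_1,Z_2)$: they fix both marginals and the probability that both variables exceed the floors of their means.

The pair $(\lceil z_1-s\rceil,\lfloor z_2+s\rfloor)$ satisfies the same conditions, because it counts the points of $s+\mathbb Z$ in the adjacent intervals $[0,z_1)$ and $[-z_2,0)$. Thus it has the same law. Given $s$, sample the multiplicities conditioned on $(Z_1,Z_2)$ being this pair. Their distribution is unchanged, and the third claim holds. ∎

**Lemma 3.** *If the columns of $L$ are the links, then every request has an answer.*

*Proof.* Give both halves of link $j$ the value $x_j$. Add each stem as a further path with the value $\eta$ of its class. Apply Lemma 2 in each tree, with the groups and variables specified below. Set $X_j=1$ if some half of $j$ has multiplicity $1$, and $X_j=0$ otherwise. Then (A1) holds. The halves of a link are edge-disjoint, so the halves through an edge $i$ have total value $(Lx)_i$ and total multiplicity at most $(LX)_i$. This gives (A3) for all edges outside the stems.

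*Type 1.* Index the trees $T_k$ modulo $3$. Let $B_k$ be the bundle between $T_k$ and $T_{k+1}$, with value $\xi_k$ and variable $N_k$. In $T_k$, let $\mathcal G_1$ consist of the halves from $B_k$, and let $\mathcal G_2$ consist of those from $B_{k-1}$.

Toss one fair coin independently of the request. The events

$$\{N_k>\xi_k,\ \text{heads}\}\qquad\text{and}\qquad\{N_{k-1}>\xi_{k-1},\ \text{tails}\}$$

are disjoint and have probabilities at most $\langle\xi_k\rangle$ and $\langle\xi_{k-1}\rangle$. Define the variable of $T_k$ by laying out the first at the beginning of $[0,1)$ and the second at its end.

At least $\lfloor\xi_k\rfloor$ links of $B_k$ are always selected. When $N_k>\xi_k$, the tree $T_k$ selects $\lceil\xi_k\rceil$ of them on heads, and $T_{k+1}$ does so on tails. This gives (A2).

*Type 2.* In each tree let $\mathcal G_1$ be empty, let $\mathcal G_2$ consist of the stem, and use the variable from (2). The stem gets multiplicity $\lfloor\eta+s\rfloor\le K$. For an edge $i$ of the stem, $K+(LX)_i$ is therefore at least a balanced variable of mean $\eta+(Lx)_i$. This gives (A3).

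*Type 3.* Take $s,s'$ from Lemma 1. In both trees let $\mathcal G_1$ consist of the halves from the bundle. In the first tree let $\mathcal G_2$ be empty and use $s'$. In the second let $\mathcal G_2$ consist of the stem and use $s$. Then (A2) follows from (1), and (A3) follows from (2) as in type 2. ∎

### 2.2 Covering by Edges

**Lemma 4.** *If the columns of $L$ are the edges, then every request has an answer.*

*Proof.* We *assign* two uniform variables to each tree, using Lemma 1.

- For each stem, assign its variables $s,s'$ from (1) to its tree.
- For each bundle, take its variable $s$ from (2). Assign $s$ to one of its trees and $\bar s=1-\langle\eta+s\rangle$ to the other.

In type 3 we use the common variable $s$ and assign it to the second tree. Thus the second tree gets $s,s'$, and the first gets only $\bar s$, which we list twice. In types 1 and 2 each tree gets two variables.

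Let $m$ be the minimum of the two variables of a tree, and let $F$ be the distribution function of $m$. The function $F$ is continuous and satisfies $F(t)\le2t$. Hence $\theta=F(m)/2$ is uniformly distributed on $[0,1/2)$, and $\theta\le m$.

Regard $x$ as edge lengths. An edge $j$ whose upper end has depth $h$ occupies the interval $[h,h+x_j)$. Set $X_j=1$ exactly when this interval meets $\theta+\frac12\mathbb Z$, where $\theta$ belongs to the tree of $j$. As $x_j<1/2$, the interval contains at most one such point. Therefore the number of selected edges on a vertical path of length $\ell$ is balanced with mean $2\ell$. This proves (A1). It also proves (A3) for a link $i$ outside the bundles, since its longer half has length at least $(Lx)_i/2$.

A root path of length $\ell$ contains $\lceil2(\ell-\theta)\rceil$ selected edges. For each variable $t$ assigned to its tree, we have

$$\lceil2(\ell-\theta)\rceil\ge\lceil\ell-\theta\rceil\ge\lceil\ell-t\rceil,\tag{4}$$

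where the first inequality uses $\ell-\theta>-1/2$. Together with (1), this proves (A2).

Finally, let $i$ be a link of a bundle. Let $\ell$ and $\bar\ell$ be the lengths of its halves in the trees assigned $s$ and $\bar s$. By (2) and (4),

$$K+(LX)_i\ \ge\ \lceil\bar\ell-\bar s\rceil+\lfloor\eta+s\rfloor+\lceil\ell-s\rceil.$$

The three terms count the points of $s+\mathbb Z$ in the consecutive intervals $[-\eta-\bar\ell,-\eta)$, $[-\eta,0)$ and $[0,\ell)$. Their sum is thus balanced with mean $\eta+\ell+\bar\ell=\eta+(Lx)_i$. This completes (A3). ∎

**Observation 1.** *Given $L$, $x$ and the numbers $\eta$, one can compute in polynomial time a list of vectors such that every request has an answer supported on this list.*

*Proof.* In Lemma 2, the distribution of the multiplicities depends only on the tree, the paths, their values and the groups. The algorithmic form of Carathéodory's theorem [9] computes one with polynomial support. In Lemma 4, the outcome in a tree changes only when $\theta$ passes the depth of a vertex modulo $1/2$. A frame has at most three trees, so we can list all combinations of their outcomes. ∎

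## 3 Frames in TU-Signable Matrices

In this section we show that a frame can be split off from every TU-signable matrix.

Let $A$ have rows $R$ and columns $C$, and put $E=R\cup C$. Let $M$ be the matroid on $E$ represented over $\mathbb F_2$ by $[I\ A]$. By Tutte's theorem, $M$ is regular if and only if $A$ is TU-signable [14]. Transposing $A$ replaces $M$ by its dual $M^*$. All ranks and spans below are over $\mathbb F_2$.

For $Y\subseteq E$, let

$$W_Y=\operatorname{span}(Y)\cap\operatorname{span}(E\setminus Y),\qquad\lambda(Y)=\dim W_Y.$$

Let $M_Y$ be the binary matroid consisting of $Y$ and one new element, called a *connector*, for each nonzero vector of $W_Y$. We use the same notation for other binary matroids. Listing the rows and columns in $Y$ last gives a block form

$$A=\begin{pmatrix}B&P\\Q&L\end{pmatrix}.\tag{5}$$

We regard the columns of $P$ and $Q$ as vectors in $\mathbb F_2^R$ by padding them with zeros.

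**Observation 2.**

1. *$W_Y$ is the direct sum of the column spaces of $P$ and $Q$.*
2. *For $S\subseteq Y$, the space $W_S$ is the same in $M_Y$ as in $M$.*
3. *$(M^*)_Y=((M_Y)^*)_Y$.*

*Proof.* The first claim follows from

$$\operatorname{span}(Y)=\mathbb F_2^{R\cap Y}\oplus\operatorname{col}(P),\qquad\operatorname{span}(E\setminus Y)=\mathbb F_2^{R\setminus Y}\oplus\operatorname{col}(Q).$$

For the second, suppose that a vector of $\operatorname{span}(S)$ equals $v+w$, where $v\in\operatorname{span}(Y\setminus S)$ and $w\in\operatorname{span}(E\setminus Y)$. Then $w\in W_Y$.

For the third, note that $W_Y$ consists of the sums of the cycles of $M/(E\setminus Y)$. Thus $M_Y$ is determined by the two matroids obtained by deleting and by contracting everything outside $Y$. These two matroids are the same for $M$ and $M_Y$, and hence also for their duals. ∎

Regularity is preserved by minors, duality, direct sums and parallel connections [14]. We also use the following three published results.

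- **(S1)** (Seymour [16].) A $3$-connected regular matroid is graphic, cographic, or isomorphic to $R_{10}$, or has a partition $(S,S')$ with $\lambda(S)=2$ and $|S|,|S'|\ge6$.
- **(S2)** (Seymour [16].) Let $(S,S')$ partition a $3$-connected binary matroid $N$, with $\lambda(S)=2$ and $|S|,|S'|\ge4$. Then $N$ is the $3$-sum of $N_S$ and $N_{S'}$, and both are isomorphic to minors of $N$.
- **(S3)** (See [15, Section 19.4] and [17].) The matroid $R_{10}$ is self-dual and has no triangle. If $[I\ A]$ represents it, then, after permuting the five rows, the column supports of $A$ form one of the lists
$$123,\ 234,\ 345,\ 145,\ 125\qquad\text{or}\qquad12345,\ 123,\ 134,\ 145,\ 125.$$

Call $Y\subseteq E$ *reducible* if $\lambda(Y)\le2$ and $|Y|\ge2^{\lambda(Y)}$. The second condition says that $Y$ has more elements than connectors.

**Lemma 5.** *If $M$ is regular and $E\ne\emptyset$, then one can find in polynomial time a reducible set $Y$ such that $M_{E\setminus Y}$ is regular and one of the following holds:*

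1. *$M_Y$ or $(M^*)_Y$ is graphic;*
2. *$\lambda(Y)\le1$ and $M_Y\cong R_{10}$.*

*Proof.* Let $Y_0$ be inclusion-minimal among the reducible sets with $\lambda\le1$. The set $E$ is one such set. Put $N=M_{Y_0}$.

In the block form for $Y_0$, the matroid $N$ is given by $L$ together with one nonzero row of $P$ or one nonzero column of $Q$, if there is one. This is a submatrix of $A$, so $N$ is regular. In the same way $M_{E\setminus Y_0}$ is regular, and transposing shows that $(M^*)_{Y_0}=N^*$.

The matroid $N$ is $3$-connected. Indeed, in a $1$- or $2$-separation of $N$, a side without the connector would contradict the minimality of $Y_0$, by Observation 2. If $N$ is graphic, cographic or $R_{10}$, we take $Y=Y_0$.

Otherwise, take the partition from (S1), and let $Y$ be an inclusion-minimal reducible subset of a side without the connector. The minimality of $Y_0$ gives $\lambda(Y)=2$, and so $|Y|\ge4$. By (S2), the matroids $H=N_Y=M_Y$ and $N_{E(N)\setminus Y}$ are regular. The matroid $M_{E\setminus Y}$ is a restriction of the direct sum or parallel connection of $M_{E\setminus Y_0}$ and $N_{E(N)\setminus Y}$. Hence it is regular too.

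Let $\Delta$ be the triangle of connectors of $H$.

**Claim 1.** *The matroid $H$ is graphic or cographic.*

*Proof.* No proper subset of $Y$ is reducible. In particular, $Y$ contains no loop and no parallel pair. Delete the elements of $Y$ that are parallel to connectors, and call the resulting simple matroid $H'$. This does not change $\lambda$ on the remaining subsets of $Y$.

Let $(S,S')$ be a partition of $H'$ with $|S'\cap\Delta|\ge2$. Then $S'$ spans $\Delta$, so $S_0=S\setminus\Delta$ satisfies $\lambda(S_0)\le\lambda_{H'}(S)$. We exclude three cases.

- Suppose $\lambda_{H'}(S)=0$ and $S\ne\emptyset$. Then $S$ contains no connector, so it is a reducible proper subset of $Y$.
- Suppose $\lambda_{H'}(S)=1$ and $|S|\ge2$. As $S_0$ cannot be reducible, $S=\{y,t\}$ with $y\in Y$ and $t\in\Delta$. The elements $y,t$ are independent and $S'$ spans $t$, so $S'$ does not span $y$. Hence $\lambda(\{y\})=0$, and $\{y\}$ is reducible.
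- Suppose $\lambda_{H'}(S)=2$ and $|S|,|S'|\ge6$. Then $S_0$ is a reducible proper subset of $Y$.

Thus $H'$ is $3$-connected and has no partition as in (S1). It has a triangle, so it is graphic or cographic. Adding parallel elements preserves both properties. ∎

If $H$ is graphic, we are done. Otherwise $H^*$ is the cycle matroid of a connected nonplanar graph $G$, and $\Delta$ is a three-edge bond of $G$. The edge sets $Y_1,Y_2$ of its two shores partition $Y$. Each shore meets $\Delta$ in at most three vertices, so $\lambda(Y_1),\lambda(Y_2)\le2$.

If both sets were nonempty, the minimality of $Y$ would give $|Y_1|,|Y_2|\le3$. Then $G$ would have at most nine edges and would be $K_{3,3}$. But every three-edge bond of $K_{3,3}$ has a single vertex as a shore.

Hence $\Delta$ is the star of a vertex. In $H^*$, the connectors of $Y$ are then the three edges joining the neighbors of that vertex. So $(H^*)_Y$ is graphic, and it equals $(M^*)_Y$ by Observation 2.

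All the sets above can be found by fixing a constant number of elements on each side and minimizing the submodular function $\lambda$ [9]. Graphic matroids can be recognized and realized in polynomial time [15, Chapter 20]. ∎

Suppose that the block $L$ in (5) is a frame matrix. We call (5) a *frame decomposition* if both of the following hold.

- The columns of $P$ are equal within each column class and zero outside the classes.
- The rows of $Q$ are equal within each row class and zero outside the classes.

Its *reduced matrix* $A'$ is defined as follows. In types 1 and 2, the matrix $L$ has classes of only one kind. We append to $B$ the common column of $P$ for each nonempty column class, or the common row of $Q$ for each nonempty row class. In type 3, with common column $p$ and common row $q$, we put

$$A'=\begin{pmatrix}B&p\\q&0\\q&1\end{pmatrix}.\tag{6}$$

**Lemma 6.** *Every TU-signable matrix $A$ with at least one row or column has a frame decomposition whose reduced matrix is TU-signable and has fewer rows and columns in total. It can be found in polynomial time.*

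*Proof.* Take $Y$ from Lemma 5. The transpose of a frame decomposition is again a frame decomposition, so we may transpose $A$ while constructing the frame.

Suppose first that $M_Y$ is the cycle matroid of a connected graph. The rows of $L$, together with connectors forming a basis of $\operatorname{col}(P)$, are the edges of a spanning tree. For a column $j$ of $L$, consider the tree path between the ends of the edge $j$. Its edges other than connectors form the support of column $j$ in $L$. Its connectors sum to column $j$ of $P$.

*Case $Q=0$.* If $P$ has rank $2$, the connectors form a triangle $uvw$. The rows of $L$ form three trees, which we root at $u$, $v$ and $w$. A column with both ends in one tree is zero in $P$, and its path splits at the top vertex into two halves. A column joining two trees consists of two root paths, and its column in $P$ is the connector between the two roots. This is a frame of type 1. If $P$ has smaller rank, there are only one or two trees, and we add single vertices as the missing trees.

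*Case $P=0$ and $Q\ne0$.* The rows of $L$ form a spanning tree. Each nonzero column of $Q$ is the tree path between the ends of a connector. Let $u,v,w$ be the ends of the connectors, with $w=u$ if there is only one connector. Root the tree at the median $o$ of $u,v,w$, and split each column at its top vertex. The paths from $o$ to $u$, $v$ and $w$ are the stems. The rows of $Q$ are equal along each stem and zero elsewhere. Splitting the tree at $o$ into three rooted trees, one for each stem, gives a frame of type 2.

*Case $\operatorname{rank}P=\operatorname{rank}Q=1$.* Name the triangle of connectors so that $uv$ is the nonzero column of $P$ and $vw$ is the nonzero column of $Q$. The rows of $L$ form two trees, which we root at $u$ and $v$. They span $vw$, so $w$ lies in the second tree. The nonzero rows of $Q$ are the edges of the root path from $v$ to $w$. The nonzero columns of $P$ are the links joining the two trees. This is a frame of type 3.

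Suppose next that $M_Y\cong R_{10}$. As $\lambda(Y)\le1$, we may assume $P=0$. The matrix $L$, together with the nonzero column of $Q$ if there is one, is one of the matrices in (S3). The first list is invariant under cyclic shifts of $1,\dots,5$, and the second under cyclic shifts of $2,\dots,5$. So we may assume that the column of $Q$, if present, is $123$ or $12345$. Take $1,\dots,5$ as the edges of a path starting at its root. Every listed column is a union of at most two intervals, and the column of $Q$ is a root path. Adding two single vertices gives a frame of type 2.

We now return to the original matrix $A$ and consider $A'$. It has at most $2^{\lambda(Y)}-1<|Y|$ new rows and columns, so it is smaller than $A$. In types 1 and 2 it is a submatrix of $A$, and hence TU-signable.

In type 3, represent $M_{E\setminus Y}$ in the basis consisting of the rows of $B$ and the nonzero column of $Q$. The resulting matrix is

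$$\begin{pmatrix}B&p&p\\q&0&1\end{pmatrix}.$$

It has a TU signing, since $M_{E\setminus Y}$ is regular. The two signed copies of $p$ agree up to a common sign, as otherwise some $2\times2$ determinant would be $\pm2$. After negating the last column if necessary, the signing is the left matrix below, with $\sigma=\pm1$:

$$\begin{pmatrix}\tilde B&\tilde p&\tilde p\\\tilde q&0&\sigma\end{pmatrix},\qquad\begin{pmatrix}\tilde B&\tilde p\\\tilde q&0\\\tilde q&\sigma\end{pmatrix}.$$

The right matrix is a signing of (6). A square submatrix of it that uses at most one of the last two rows also occurs in the left matrix. If a square submatrix uses both, subtract one from the other and expand along the difference. Its determinant is then zero or, up to sign, a subdeterminant of the left matrix. Hence the right matrix is TU. ∎

## 4 Approximate TU-Signable Cover

In this section we combine the decomposition with the answers of Section 2.

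**Lemma 7.** *For every TU-signable matrix $A$ and every rational $x\ge0$ there is a rounding of $x$. One with at most $|R|+|C|+1$ outcomes can be computed in deterministic polynomial time.*

*Proof.* We use induction on $|R|+|C|$. The empty matrix is trivial.

Let $a=\lfloor x+\frac12\mathbf 1\rfloor$. If $X$ is a rounding of $(x-a)_+$, then $a+X$ is a rounding of $x$. Indeed, $a+(x-a)_+\ge x$, and the coordinates with $a_j>x_j$ have $2\langle x_j\rangle\ge1$. We may therefore assume that all entries of $x$ are less than $1/2$.

Take the decomposition from Lemma 6, and write $x=(x^1,x^2)$ according to the columns of $B$ and $L$. Define a vector $x'$ on the columns of $A'$ by keeping $x^1$ and giving each new column the total value $\xi$ of its class. By induction, $x'$ has a rounding $X'$ for $A'$. Let $X^1$ be its restriction to the columns of $B$.

We derive a request from $X'$. For a nonempty column class, let $N$ be the coordinate of $X'$ on the corresponding new column. For a nonempty row class with common row $q$, let

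$$\eta=q\cdot x^1,\qquad K=q\cdot X^1.$$

For empty classes all these quantities are zero. The condition on $N$ is (R1) for $X'$. The condition on $K$ is (R2) for the new row $q$, or for the row $(q\ \ 0)$ in type 3. The additional condition in type 3 is (R2) for the row $(q\ \ 1)$.

By Lemma 3 or Lemma 4, this request has an answer $X^2$. We claim that $X=(X^1,X^2)$ is a rounding of $x$.

Property (R1) follows from (R1) for $X'$ and from (A1). For a row $i$ of $B$ we have $(Ax)_i=(A'x')_i$, while (A2) gives $(AX)_i\ge(A'X')_i$. Thus (R2) holds for this row. For a row $i$ of $L$ in a row class,

$$(AX)_i=K+(LX^2)_i\qquad\text{and}\qquad(Ax)_i=\eta+(Lx^2)_i.$$

The other rows of $L$ are zero in $Q$. So (R2) for the rows of $L$ is exactly (A3).

It remains to compute a rounding. Pair each outcome of $X'$ with each vector from the list of Observation 1. By what we have proved, some rounding of $x$ is supported on these polynomially many candidates. Discard the candidates that violate $\lfloor x\rfloor\le X\le\lceil x\rceil$ or $AX\ge\lfloor Ax\rfloor$.

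The remaining requirements are $|R|+|C|$ linear inequalities in the nonnegative probabilities of the candidates, together with the equation that these sum to $1$. A basic feasible solution is a rounding with at most $|R|+|C|+1$ outcomes.

The recursion makes one call at each of at most $|R|+|C|$ levels. Every value passed to a call is a sum of earlier values shifted by integers, so all numbers have polynomial encoding length. The total running time is polynomial. ∎

We obtain both results of the introduction.

**Theorem 3** (precise version of Theorems 1 and 2). *Let $A$ be TU-signable, let $b,c,d,\pi$ be as in the introduction, and let $x$ be a rational vector with $0\le x\le d$. In deterministic polynomial time one can find an integer vector $X$ with $0\le X\le d$ and $AX\ge\lfloor Ax\rfloor$ such that*

$$c\cdot X+\pi\cdot(b-AX)_+\ \le\ 2\,c\cdot x+\pi\cdot(b-Ax)_+.$$

*Proof.* Compute a rounding of $x$ by Lemma 7. Every outcome satisfies $0\le X\le\lceil x\rceil\le d$ and $AX\ge\lfloor Ax\rfloor$. By (R1),

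$$\mathbb E[X_j]\le\lfloor x_j\rfloor+2\langle x_j\rangle\le2x_j.$$

Since $b_i$ is an integer, (R2) gives

$$\mathbb E\big[(b_i-(AX)_i)_+\big]\le(b_i-(Ax)_i)_+.$$

The claimed inequality thus holds in expectation, and the best of the at most $|R|+|C|+1$ outcomes satisfies it. ∎

For Theorem 1, take $\pi=0$ and an optimal solution $x$ of (LP). Then $AX\ge\lfloor Ax\rfloor\ge b$. For Theorem 2, take $x$ minimizing $c\cdot x+\pi\cdot(b-Ax)_+$ over $0\le x\le d$, which is a linear program.
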